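\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limit interfaces for degenerate potentials]{Limit interfaces for degenerate double-well potentials: a sharp criterion for minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J61, 35B25, 49Q20, 53A10, 82B26.}
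\keywords{Allen-Cahn equation, degenerate potentials, integral varifolds, Allard regularity, multiplicity one.}

\begin{abstract}
We study critical points of the Allen-Cahn energy when the double-well potential may be arbitrarily flat at its minima.

If the wells are isolated critical points of the potential, the interfaces converge to an integral varifold in equilibrium with a locally constant pressure. We give a necessary and sufficient condition on the potential for the pressure to vanish, that is, for the theorem of Hutchinson and Tonegawa to hold. For every $m>2$ the condition fails for some potentials comparable to $(1-s^2)^m$, and then the limit interface can be a round sphere. This settles a problem of Dipierro, Farina and Valdinoci.

For convex wells, however flat, we also prove an Allard-type regularity theorem. In contrast, the multiplicity one theorem for solutions of bounded Morse index fails for $(1-s^2)^m$ as soon as $m>2$.
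\end{abstract}

\maketitle

\section{Introduction}

A mixture of two phases in a domain $\Omega\subseteq\R^n$, $n\ge2$, is commonly described by a function $u:\Omega\to[-1,1]$ and by the energy
$$\int_\Omega \frac\e2|\nabla u|^2+\frac{W(u)}\e\,dx .$$
Here $\e>0$ is small and $W$ is a double-well potential. We always assume that
\begin{equation}\label{W}
W\in C^2([-1,1])\cap C^3((-1,1)),\qquad W(\pm1)=W'(\pm1)=0,\qquad W>0\ \text{ in }(-1,1).
\end{equation}
The equilibria of the system solve
\begin{equation}\label{EQ}
\e^2\Delta u=W'(u),
\end{equation}
and one expects that, as $\e\searrow0$, the two phases become separated by a minimal hypersurface. This paper determines how that expectation depends on the shape of $W$ near $\pm1$.
\medskip

For minimizers, much is known. Convergence in $L^1$ follows from the theory of Modica and Mortola \cite{MM}, which needs no quantitative information on the wells. Uniform convergence of the level sets follows from the density estimates of Caffarelli and C\'ordoba \cite{CC}. These were extended to degenerate potentials, comparable to $(1-s^2)^m$ with $m>2$, by Dipierro, Farina and Valdinoci \cite{DFV} for a range of $m$, and by Savin and Zhang \cite{SZ} for all $m$.
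\medskip

For general critical points there are no competitors to compare with, and the theory rests on three other results. Hutchinson and Tonegawa \cite{HT} proved that solutions with bounded energy converge to a stationary integral varifold. Wang \cite{Wa}, building on Savin's work on minimizers \cite{Sa}, proved the analogue of Allard's theorem: the convergence is regular where the multiplicity is one. Chodosh and Mantoulidis \cite{CM} proved that, in a closed three-manifold with a bumpy metric or with positive Ricci curvature, a bound on the Morse index forces the multiplicity to be one.

All three results assume $W''(\pm1)>0$. In \cite[Remark 1.8]{DFV} it is asked whether the varifold theory survives for degenerate potentials. Chen, Dai and Li \cite{CDL} have recently given a positive answer for a class of potentials modeled on $(1-s^2)^m$, also for the $p$-Laplacian. For the opposite extreme of free boundary potentials, see \cite{AT}.
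\medskip

Our aim is to find exactly which potentials allow such a theory, and what replaces it for the others. We call $u_j:\Omega\to[-1,1]$ an \emph{admissible sequence} if $u_j$ solves \eqref{EQ} with $\e=\e_j\to0$ and the energies are bounded on every compact subset of $\Omega$. We set
$$\sigma:=\int_{-1}^1\sqrt{2W(s)}\,ds .$$

One restriction is immediate. If $W$ has critical points $a_j\in(-1,1)$ with $|a_j|\to1$, then the constants $u_j:=a_j$, with $\e_j:=W(a_j)$, form an admissible sequence. It has no interface, yet its energy is the Lebesgue measure. So the theorem of \cite{HT} can only hold if
\begin{equation}\label{ISO}
sW'(s)<0\quad\text{for }\theta_0\le|s|<1,\qquad\text{for some }\theta_0\in(0,1).
\end{equation}
Our first result describes the limit under this condition alone.

\begin{theorem}\label{STRUCT}
Assume \eqref{ISO}, and let $u_j$ be an admissible sequence in $\Omega$. Then, up to a subsequence, there exist a relatively closed, countably $(n-1)$-rectifiable set $\Sigma\subset\Omega$ with unit normal $\nu$, a multiplicity $N:\Sigma\to\{1,2,\dots\}$, and a locally constant function $p:\Omega\setminus\Sigma\to[0,+\infty)$, with $p\in L^1_{\rm loc}(\Omega)$, such that the following hold.
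\begin{enumerate}[\rm(i)]
\item Locally uniformly in $\Omega\setminus\Sigma$, $u_j$ converges to a function $u_\infty$ with values $\pm1$. For every $t\in(-1,1)$, the set $\{u_j=t\}$ converges to $\Sigma$ locally in the Hausdorff distance.
\item As Radon measures in $\Omega$,
$$\e_j\nabla u_j\otimes\nabla u_j\to\sigma N\,\nu\otimes\nu\,\Hn\res\Sigma,\qquad
\frac{W(u_j)}{\e_j}\to\frac\sigma2N\,\Hn\res\Sigma+p\,dx .$$
\item For every $X\in C^1_c(\Omega,\R^n)$,
\begin{equation}\label{LAPLACE}
\sigma\int_\Sigma N\dive_\Sigma X\,d\Hn+\int_\Omega p\dive X\,dx=0 .
\end{equation}
\item $N$ is odd $\Hn$-a.e.\ on the reduced boundary of $\{u_\infty=1\}$, and even $\Hn$-a.e.\ on the rest of $\Sigma$.
\end{enumerate}
\end{theorem}

Thus the quantization of the energy is universal. Formula \eqref{LAPLACE} is the Young-Laplace law: where $\Sigma$ is smooth, $\sigma N$ times its mean curvature equals the jump of the ``pressure'' $p$. The conclusions of \cite{HT} are the case $p=0$.

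Whether a pressure can appear is decided by a one-dimensional quantity. For small $E>0$, let $s_-(E)<0<s_+(E)$ be the two solutions of $W(s)=E$, and let
$$T(E):=\int_{s_-(E)}^{s_+(E)}\frac{ds}{\sqrt{2(W(s)-E)}}.$$
This is the half-period of the solution of $y''=W'(y)$ that oscillates between $s_-(E)$ and $s_+(E)$. Our main result is the following.

\begin{theorem}\label{SHARP}
Assume \eqref{ISO}, and fix $n\ge2$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $E\,T(E)\to0$ as $E\searrow0$;
\item $p=0$ for every admissible sequence in every domain of $\R^n$;
\item the limit varifold $(\Sigma,N)$ is stationary for every such sequence.
\end{enumerate}
If {\rm(a)} fails, there is an admissible sequence of radial solutions in an annulus for which $\Sigma$ is the sphere of radius $(n-1)\sigma$ and $N=1$.
\end{theorem}

So the theorem of Hutchinson and Tonegawa holds for a potential satisfying \eqref{W} if and only if \eqref{ISO} and (a) hold. The criterion is the same in all dimensions, and it does not depend only on the size of $W$:

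\begin{corollary}\label{CORO}
Conditions \eqref{ISO} and {\rm(a)} hold if $|W'|/W^2\to+\infty$ at $\pm1$. In particular they hold if $W$ is convex near $\pm1$, however flat.

On the other hand, for every $m>2$ there is an even potential whose only critical points are $0$ and $\pm1$, which satisfies
$$c\,(1-s^2)^m\le W(s)\le C\,(1-s^2)^m,$$
and for which a round sphere is the limit interface of an admissible sequence.
\end{corollary}

\begin{remark}
Under the two-sided growth conditions of \cite{DFV}, the answer to the question posed there is therefore negative. This includes the exponents for which that paper proves density estimates.
\end{remark}

\begin{remark}
After scaling, the periodic solution above has layers at distance $\e T(E)$ and pressure $E/\e$. Condition (a) says that these cannot both stay away from zero. When it fails, a solution can rest near a well, over a region of fixed size, at a level where $W$ is comparable to $\e$. This is a precise form of the intermediate phases discussed heuristically in \cite{DFV}.
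\end{remark}

We turn to regularity. Let $\omega$ be the volume of the unit ball of $\R^{n-1}$. By Allard's theorem \cite{Al1,Si}, there is $\delta_0=\delta_0(n)\in(0,1/4)$ with the following property: a stationary integral varifold is a smooth hypersurface of multiplicity one near each point of its support where the density is at most $1+\delta_0$. We may also assume that a nonzero such varifold in $\R^n$, whose mass in $B_r$ is at most $(1+\delta_0)\omega r^{n-1}$ for all $r$, is a hyperplane of multiplicity one. Let $g$ be the solution of $g'=\sqrt{2W(g)}$ with $g(0)=0$.

\begin{theorem}\label{REG}
Assume that $W$ is convex in a neighborhood of $-1$ and in a neighborhood of $1$.
\begin{enumerate}[\rm(i)]
\item Let $u:\R^n\to[-1,1]$ solve $\Delta u=W'(u)$, with $u\not\equiv\pm1$ and
$$\limsup_{R\to+\infty}\frac1{\sigma\omega R^{n-1}}\int_{B_R}\frac12|\nabla u|^2+W(u)\,dx\le1+\delta_0 .$$
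Then $u(x)=g(x\cdot\nu+c)$ for some unit vector $\nu$ and some $c\in\R$.
\item In the setting of Theorem \ref{STRUCT}, let $x_0\in\Sigma$ be a point where the density of the limit varifold is at most $1+\delta_0$. Then $x_0$ has a neighborhood in which, for every $t\in(-1,1)$ and all large $j$, the set $\{u_j=t\}$ is a single graph. These graphs converge to $\Sigma$ in $C^1$.
\end{enumerate}
\end{theorem}

For $W''(\pm1)>0$ this kind of result is due to Wang \cite{Wa}. Our proof is different. It needs neither exponential decay nor a Lipschitz approximation, and it is short also in the classical case.

The third part of the theory does require non-degeneracy, already for the model potentials.

\begin{theorem}\label{MULT}
Let $W(s)=(1-s^2)^m$ with $m>2$, and let $n\ge2$. For all small $\e$ there is a solution $u_\e$ of \eqref{EQ} on the round sphere $S^n$ whose Morse index is bounded independently of $\e$, and whose energy measure converges to $2\sigma\Hn$ restricted to the equator.
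\end{theorem}

\begin{remark}
For $n=3$ and $m=2$ this is impossible by \cite{CM}. Solutions with several layers do exist for $m=2$, see \cite{PKWY}, but their index diverges. The difference is that degenerate layers attract each other with a power law rather than exponentially, as is known in one dimension \cite{BS}.
\end{remark}

\begin{remark}
We treat only the semilinear equation. We do not know whether convexity in Theorem \ref{REG} can be weakened to \eqref{ISO} and (a).
\end{remark}

Several ingredients are borrowed. The bound on the discrepancy adapts the maximum principle arguments of \cite{Mo,HT}, and the use of monotonicity to make it vanish on $\Sigma$ comes from \cite{Il,HT}. Integrality is deduced from Allard's strong constancy lemma \cite{Al2}; see also \cite{DDG}. The idea of deriving Allard's theorem from a weighted monotonicity formula is due to De Philippis, Gasparetto and Schulze \cite{DGS}. The last step in the proof of Theorem \ref{REG}(i) is the sliding method, as in \cite{BHM,Fa}.
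\medskip

Theorem \ref{STRUCT} is proved in Section \ref{S2}, Theorem \ref{SHARP} in Section \ref{S3} and Corollary \ref{CORO} in Section \ref{S4}. Sections \ref{S5} and \ref{S6} contain the proofs of Theorems \ref{REG} and \ref{MULT}.

\section{Proof of Theorem \ref{STRUCT}}\label{S2}

We fix $\theta:=(1+\theta_0)/2$. For a solution $u$ of \eqref{EQ} we write
$$e:=\frac\e2|\nabla u|^2+\frac{W(u)}\e,\qquad \xi:=\frac\e2|\nabla u|^2-\frac{W(u)}\e,\qquad Z:=\{|u|\le\theta\}.$$
By the strong maximum principle, either $u\equiv\pm1$, or $|u|<1$ and $u\in C^3$. At distance at least $\e$ from $\partial\Omega$ we have $\e|\nabla u|+\e^2|D^2u|\le C$. Constants depend on $n$ and $W$ and, for an admissible sequence, on the compact set under consideration and on the energy bounds.

\begin{lemma}\label{DISC}
If $\dist(x,\partial\Omega)\ge2\e$, then $\xi(x)\le C/\dist(x,\partial\Omega)$. In particular $\xi\le0$ if $\Omega=\R^n$.
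\end{lemma}

\begin{proof}
By scaling we may take $\e=1$, $x=0$ and $\Omega=B_{R+1}$, with $R\ge1$ and $|u|<1$. Let $A$ be a universal bound for $|\nabla u|^2$ in $B_R$. With $K$ and $M$ large, to be chosen in this order, set
$$\kappa:=\frac MR,\qquad G(s):=\kappa\,(2\cosh K-\cosh Ks),\qquad \psi(x):=\frac{A|x|^2}{R^2}.$$
We may assume $\kappa\le1$, since otherwise $\xi\le A\le AM/R$. It suffices to show that $\xi-G(u)-\psi\le0$ in $B_R$.

This function is negative on $\partial B_R$. Suppose that it has a positive interior maximum. At that point $|\nabla u|^2\ge2W(u)+2\kappa+2\psi$, so $|\nabla\psi|\le C|\nabla u|/R$. Also $D^2u\,\nabla u=(W'+G')\nabla u+\nabla\psi$, and hence
$$|D^2u|^2\ge(W'+G')^2-\frac CR\big(|W'|+|G'|\big).$$
Since $\Delta\xi=|D^2u|^2-(W')^2$ and $\Delta G(u)=G'W'+G''|\nabla u|^2$, with $G''<0$, we obtain
\begin{equation}\label{MAXP}
0\ge W'G'+(G')^2+|G''||\nabla u|^2-\frac CR\big(|W'|+|G'|\big)-\frac{2nA}{R^2}.
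\end{equation}

If $|u|\ge\theta_0$, then $W'G'=|W'||G'|$ by \eqref{ISO}, and $|G'|\ge\kappa K\sinh(K\theta_0)\ge C/R$ for large $M$. So \eqref{MAXP} gives $2\kappa^2K^2\le2nA/R^2$, which is false for large $M$.

If $|u|\le\theta_0$, then $|\nabla u|^2\ge2w_0$, where $w_0:=\min_{[-\theta_0,\theta_0]}W>0$. As $|G'|\le|G''|/K$, we have $|W'G'|\le w_0|G''|$ for large $K$. So \eqref{MAXP} gives $w_0\kappa K^2\le C(K)/R$, which is again false for large $M$.
\end{proof}

The stress tensor
$$S:=e\,I-\e\nabla u\otimes\nabla u$$
is symmetric and divergence free, and $\tr S=(n-1)e-\xi$. If $h$ is an affine function, the field $X:=hx-\frac12(|x|^2-r^2)\nabla h$ satisfies $S:DX=h\tr S$. The divergence theorem in $B_r$ then gives
\begin{equation}\label{MONO}
\frac{d}{dr}\left(r^{1-n}\int_{B_r}h\,e\right)=-r^{-n}\int_{B_r}h\,\xi+\e\,r^{-n-1}\int_{\partial B_r}h\,(x\cdot\nabla u)^2 ,
\end{equation}
and likewise for any other center. We set
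$$\Theta(x,r):=\frac1{\sigma\omega r^{n-1}}\int_{B_r(x)}e .$$
Taking $h=1$, we see that
\begin{equation}\label{ALMOST}
\text{if $\xi\le\Lambda$ in $B_\rho(x)$, with $\Lambda\ge0$, then $\Theta(x,r)+C\Lambda r$ is nondecreasing for $r\le\rho$.}
\end{equation}

Now let $u_j$ be admissible. Up to a subsequence, $e_j\,dx\to\mu$, $|\xi_j|\,dx\to\zeta\le\mu$, and $Z_j$ converges locally in the Hausdorff distance to a relatively closed set $\Sigma$. By Lemma \ref{DISC}, $\xi_j\le C$ on compact sets.

\medskip\noindent\emph{Step 1: the measures on $\Sigma$.}
If $x\in Z_j$, the gradient bound gives $\Theta_j(x,\e_j)\ge c$. By \eqref{ALMOST}, at every $x\in\Sigma$ the limit of $r^{1-n}\mu(B_r(x))$ as $r\to0$ exists and lies in $[c,C]$. Hence $\mu\res\Sigma$ is locally comparable to $\Hn\res\Sigma$, and $\Sigma$ is Lebesgue null.

Since $|\xi_j|\le-\xi_j+C$, formula \eqref{MONO} and Fatou's lemma give $\int_0^{r_0}r^{-n}\zeta(B_r(x))\,dr<+\infty$ for small $r_0$. Thus $\liminf_{r\to0}\zeta(B_r(x))/\mu(B_r(x))=0$ at every $x\in\Sigma$. By differentiation of measures, $\zeta(\Sigma)=0$.

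\medskip\noindent\emph{Step 2: the pressure.}
In a ball compactly contained in $\Omega\setminus\Sigma$ we have $|u_j|>\theta$ for large $j$. By \eqref{ISO}, $1-|u_j|$ is nonnegative and subharmonic there. It tends to zero in $L^1$ by the energy bound, hence locally uniformly. Up to a subsequence, this defines $u_\infty$. By Caccioppoli's inequality, $\e_j|\nabla u_j|^2\to0$ in $L^1_{\rm loc}(\Omega\setminus\Sigma)$.

So $S_j\to\mu I$ in $\Omega\setminus\Sigma$. As $\dive S_j=0$, we have $\mu=p\,dx$ in $\Omega\setminus\Sigma$, with $p$ locally constant. Combining this with Step 1, and writing $\mu_0:=\mu\res\Sigma$, we find that in $\Omega$
\begin{equation}\label{LIMS}
\zeta=p\,dx,\qquad \xi_j\to-p\,dx,\qquad \e_j|\nabla u_j|^2=e_j+\xi_j\to\mu_0 .
\end{equation}

\medskip\noindent\emph{Step 3: rectifiability and equilibrium.}
At $\mu_0$-a.e.\ point, $\zeta(B_r)=o(r^{n-1})$, so $\mu_0=\mu-\zeta$ has a positive and finite $(n-1)$-density. By Preiss's theorem \cite{Pr}, a measure with this property is rectifiable. Thus $\Sigma$ is countably rectifiable and $\mu_0=\sigma N\Hn\res\Sigma$, for now with $N$ real and positive.

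Up to a subsequence, $\e_j\nabla u_j\otimes\nabla u_j\to M\mu_0$, where $M(x)\ge0$ and $\tr M(x)=1$. The measure $(I-M)\mu_0+pI\,dx$ is divergence free. Blowing up at $\mu_0$-a.e.\ $x$, we find that the constant matrix $I-M(x)$, times $\Hn$ on the tangent plane, is divergence free. This forces $(I-M(x))\nu=0$, and hence $M=\nu\otimes\nu$. This proves (ii) and (iii).

The support of $\mu_0$ is all of $\Sigma$. Indeed, if $\mu_0$ vanished near $x\in\Sigma$, then $p$ would be constant near $x$ by (iii), against the lower density bound of Step 1.

\medskip\noindent\emph{Step 4: the tails carry little gradient energy.}
We claim that for $0<\delta<1-\theta$ and $K\Subset\Omega$
\begin{equation}\label{TAIL}
\int_{K\cap\{|u_j|>1-\delta\}}\e_j|\nabla u_j|^2\le C\delta ,
\end{equation}
with $C$ independent of $\delta$. Let $\beta(s):=\delta s/(1-\delta)$ if $|s|\le1-\delta$, and $\beta(s):=(1-|s|)\sign s$ otherwise. We test the equation with $\beta(u)\eta^2$, where $\eta$ is a cutoff, and drop the index $j$:
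$$\int_{\{|u|>1-\delta\}}\e|\nabla u|^2\eta^2=\frac\delta{1-\delta}\int_{\{|u|\le1-\delta\}}\e|\nabla u|^2\eta^2+2\e\int\beta(u)\,\eta\nabla u\cdot\nabla\eta+\int\frac{W'(u)\beta(u)}\e\,\eta^2 .$$
Here $|\beta|\le\delta$. Moreover $W'\beta\le0$ for $|s|\ge\theta_0$, and $W'\beta\le C\delta W$ for $|s|\le\theta_0$. This gives \eqref{TAIL}.

\medskip\noindent\emph{Step 5: integrality.}
Fix $x\in\Sigma$ at which the blow-up of Step 3 is valid, and let $N:=N(x)$. We rotate so that $\nu(x)$ is vertical, and write points as $(x',x_n)$. A diagonal argument gives rescalings of the $u_j$ around $x$, still denoted by $u_j$, which are admissible in $B_3$ and satisfy
$$e_j\to\sigma N\Hn\res\{x_n=0\},\qquad |\xi_j|+\e_j|\nabla'u_j|^2\to0\ \text{ in }L^1_{\rm loc}.$$
By Steps 1 and 2 for the new sequence, $|u_j|\to1$ locally uniformly in $\{x_n\ne0\}$.

Let $\chi\in C_c^\infty((-1,1),[0,1])$ equal $1$ on $[-1/2,1/2]$, and let $F_j(x'):=\int e_j\chi(x_n)\,dx_n$ for $x'$ in the unit ball $B_1'\subset\R^{n-1}$. The horizontal components of $\dive S_j=0$ give $\nabla'F_j=\dive'A_j+b_j$, where
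$$A_j:=\int\e_j\nabla'u_j\otimes\nabla'u_j\,\chi\,dx_n,\qquad b_j:=-\int\e_j\,\partial_nu_j\,\nabla'u_j\,\chi'\,dx_n .$$
So $A_j\to0$ in $L^1$, while $F_j$ and $b_j$ are bounded in $L^1$.

It follows that $F_j\to\sigma N$ locally in measure. This is Allard's lemma, whose proof we recall. For $\phi\in C_c^\infty(B'_1)$ we have $\nabla'(\phi F_j)=\dive'(\phi A_j)+\tilde b_j$, with $\tilde b_j$ bounded in $L^1$. Convolving with the gradient of the Newtonian kernel writes $\phi F_j$ as a sum of two terms. The first is a Calder\'on-Zygmund operator applied to $\phi A_j$, so it tends to zero in weak $L^1$ and in distributions. The second is precompact in $L^1_{\rm loc}$, so it converges in $L^1_{\rm loc}$ to the distributional limit $\sigma N\phi$.

Fix $\delta\in(0,1-\theta)$. By the above, \eqref{TAIL} and Chebyshev's inequality, there are points $x'_j\in B'_{1/2}$ such that the functions $y_j:=u_j(x'_j,\cdot)$ on $[-1,1]$ satisfy
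\begin{equation}\label{LINE}
\int\frac{\e_j}2(y_j')^2+\frac{W(y_j)}{\e_j}\to\sigma N,\quad
\int\Big|\frac{\e_j}2(y_j')^2-\frac{W(y_j)}{\e_j}\Big|\to0,\quad
\int_{\{|y_j|>1-\delta\}}\e_j(y_j')^2\le C\delta .
\end{equation}
Suppose that $y_j'$ vanishes at a point where $|y_j|\le1-\delta$. Since $\e_j^2|y_j''|\le C$, the second integrand is then at least $c_\delta/\e_j$ on an interval of length $c_\delta\e_j$. This is impossible for large $j$. Also $|y_j(\pm1)|\to1$. Hence each component of $\{|y_j|\le1-\delta\}$ is a monotone crossing of $[-1+\delta,1-\delta]$. If there are $k_j$ such crossings, \eqref{LINE} gives
$$\sigma N=\int_{\{|y_j|\le1-\delta\}}\sqrt{2W(y_j)}\,|y_j'|+O(\delta)+o(1)=k_j\int_{-1+\delta}^{1-\delta}\sqrt{2W}+O(\delta)+o(1).$$
Letting $j\to+\infty$ and then $\delta\to0$, we conclude that $N$ is a positive integer. Moreover $k_j=N$ for small $\delta$ and large $j$.

The number $k_j$ is odd exactly when $y_j(1)$ and $y_j(-1)$ have opposite signs. The set $\{u_\infty=1\}$ has locally finite perimeter, because its boundary lies in $\Sigma$. So, at $\Hn$-a.e.\ point of $\Sigma$, the blow-up of $u_\infty$ is $\pm\sign x_n$ on the reduced boundary and is constant elsewhere. We can choose the diagonal sequence to converge to this blow-up in $L^1$, which gives (iv).

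Finally, the argument applies along any subsequence and produces at least one crossing. So every ball centered at a point $x$ as above meets $\{u_j=t\}$ for large $j$. Such points are dense in $\Sigma$ by Step 3. Together with Step 2, this proves (i).\hfill$\Box$

\section{Proof of Theorem \ref{SHARP}}\label{S3}

For $\theta_0<|s|<1$ we set
$$\tau(s):=\left|\int_{\theta_0\sign s}^s\frac{dt}{\sqrt{2(W(t)-W(s))}}\right| .$$
This is finite and continuous by \eqref{ISO}. Since $T(E)=\tau(s_-(E))+\tau(s_+(E))+O(1)$, condition (a) is equivalent to
\begin{equation}\label{CRIT}
W(s)\,\tau(s)\to0\quad\text{as }s\to\pm1 .
\end{equation}

The reason why a one-dimensional condition suffices is the following lemma. Its proof uses no convexity, and an analogous statement holds at the well $-1$.

\begin{lemma}\label{BARR}
Let $\Delta u=W'(u)$ and $\theta<u\le1$ in a neighborhood of $\overline{B_{2D}}$. Let $\bar s\in[\theta,1)$, and suppose that $\tau(s)\le2^{1-n}D$ for all $s\in[\theta,\bar s]$. Then $u(0)>\bar s$.
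\end{lemma}

\begin{proof}
Let $y_s$ solve $y''=W'(y)$ with $y(0)=s$ and $y'(0)=0$. It decreases to $\theta_0$ in time $\tau(s)$. Define
$$\varrho(r):=\int_D^{\max\{r,D\}}(D/t)^{n-1}\,dt,\qquad w_s(x):=y_s\big(\min\{\varrho(|x|),\tau(s)\}\big).$$
Since $\varrho(2D)\ge2^{1-n}D$, we have $w_s=\theta_0$ on $\partial B_{2D}$ for all $s\in[\theta,\bar s]$.

In the ball $\{w_s>\theta_0\}$ the function $w_s$ is $C^{1,1}$. It is constant in $B_D$, and outside $B_D$ the function $\varrho(|x|)$ is harmonic. Thus in that ball
$$\Delta w_s=(\varrho')^2\,W'(w_s)\ge W'(w_s)\quad\text{a.e.},$$
because $0\le\varrho'\le1$ and $W'(w_s)<0$.

The family $w_s$ is continuous in $s$, and $w_\theta<u$. If $w_s$ touched $u$ for a first value $s\le\bar s$, it would do so inside $\{w_s>\theta_0\}$. The strong maximum principle would give $u=w_s$ in this ball, which is false near its boundary. So $u>w_{\bar s}$.
\end{proof}

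\noindent\emph{Proof that {\rm(a)} implies {\rm(b)}.}
Let $B_{3d}(x)\Subset\Omega\setminus\Sigma$, with $u_\infty=1$ there, say, and let $\kappa>0$. For large $j$, define $s_j\in(\theta,1)$ by $W(s_j)=\kappa\e_j$. By \eqref{CRIT}, for $s\in[\theta,s_j]$ and large $j$,
$$\tau(s)\le C_{\kappa,d}+\frac{2^{-n}\kappa d}{W(s)}\le C_{\kappa,d}+\frac{2^{-n}d}{\e_j}\le\frac{2^{1-n}d}{\e_j}.$$
We rescale by $\e_j$ and apply Lemma \ref{BARR} with $D=d/\e_j$ at each point of $B_d(x)$. This gives $W(u_j)/\e_j\le\kappa$ in $B_d(x)$. Hence $p\le\kappa$ there, and $\kappa$ is arbitrary.

\medskip
By \eqref{LAPLACE}, (b) implies (c). It remains to construct the sphere when (a) fails.

\medskip\noindent\emph{Construction of the sphere.}
Up to replacing $W(s)$ by $W(-s)$, there are $s_j\to1$ and $c_0>0$ such that $W(s_j)\tau(s_j)\ge c_0$. We set
$$\e:=W(s_j),\qquad a:=\frac{(n-1)\sigma}3,\qquad B:=\frac{2^n}a .$$
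For $b\in(0,B]$ we solve
$$\e^2\big(r^{n-1}u'\big)'=r^{n-1}W'(u),\qquad u(a)=-1,\qquad u'(a)=b .$$
Let $(a,r_1)$ be the maximal interval on which $u'>0$ and $u<1$. The function $Q:=W(u)/\e-\e(u')^2/2$ satisfies
\begin{equation}\label{QRAD}
Q(r)=-\frac{\e b^2}2+(n-1)\int_a^r\frac{\e\,(u')^2}t\,dt .
\end{equation}
Thus $\e u'\le\sqrt{2W(u)}+\e B$ on $(a,r_1)$. It follows that $\int_a^{r_1}\e(u')^2\le\sigma+2\e B$, and then that $|Q|\le C$. Therefore
\begin{equation}\label{NEAR}
\e^2(u')^2=2W(u)+O(\e)\quad\text{on }(a,r_1),
\end{equation}
uniformly in $b$.

While $u\le-\theta_0$, the flux $r^{n-1}u'$ increases. If $u$ stayed in this range forever, the flux would grow like $r^n$, which is absurd. So $u$ reaches $-\theta_0$. By \eqref{NEAR} it then keeps increasing until it is $o(1)$-close to $1$, and it crosses each compact subinterval of $(-1,1)$ in a time $O(\e)$.

The first zero $\rho=\rho(b)$ of $u$ depends continuously on $b$, and $\rho(b)\to+\infty$ as $b\to0$. For $b=B$ we have $u'\ge2/a$ while $r\le3a/2$ and $u\le-\theta_0$, so $\rho(B)<2a$ for small $\e$. We restrict $b$ to a closed interval on which $\rho\in[2a,4a]$ and both endpoint values are attained.

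By \eqref{NEAR}, the measure $\e(u')^2\,dr$ on $(a,r_1)$ has mass $\sigma+o(1)$ and concentrates at $\rho$. So \eqref{QRAD} gives
\begin{equation}\label{QOUT}
Q=\frac{(n-1)\sigma}\rho+o(1)=\frac{3a}\rho+o(1)
\end{equation}
once $u$ is $o(1)$-close to $1$, uniformly in $b$. In particular $W(u)\ge\e Q\ge\e/2$ there. Hence $u$ stays away from $1$, and $W'(u)$ is bounded above by a negative constant depending on $\e$. It follows that $r_1<+\infty$, $u'(r_1)=0$ and $u''(r_1)<0$. So $r_1$ and $Q(r_1)=W(u(r_1))/\e$ are continuous in $b$.

By \eqref{QOUT} and the intermediate value theorem, we can choose $b$ so that $Q(r_1)=1$. For this choice,
$$u(r_1)=s_j\qquad\text{and}\qquad\rho=3a+o(1).$$

We now bound $r_1-\rho$ from below, and we may assume $r_1\le2\rho$. The equation gives $\big(r^{2n-2}\e^2(u')^2/2\big)'=r^{2n-2}(W(u))'$. Where $u\ge\theta_0$, we integrate this from $r$ to $r_1$ and use $(W(u))'\le0$. We get
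$$\e u'\le2^{n-1}\sqrt{2\big(W(u)-W(s_j)\big)} .$$
Therefore $r_1-\rho\ge2^{1-n}\e\,\tau(s_j)\ge2^{1-n}c_0$.

Thus, for some $c_1>0$ and all large $j$, these solutions are defined in the fixed annulus $\{2a<|x|<3a+c_1\}$. Their energy density $\e(u')^2+Q$ is bounded in $L^1$, so they form an admissible sequence. Its limit interface is $\{|x|=3a\}$, with $N=1$, with $p=0$ inside and with $p=1$ outside. This varifold is not stationary, so (c) fails.\hfill$\Box$

\section{Proof of Corollary \ref{CORO}}\label{S4}

If $|W'|/W^2\to+\infty$ at $\pm1$, then \eqref{ISO} holds. Given $K>0$, choose $s_K<1$ such that $|W'|\ge KW^2$ on $[s_K,1)$. For $s_K\le t\le s$ we have $W(t)-W(s)\ge KW(s)^2(s-t)$. Hence, for $s$ close to $1$,
$$\tau(s)\le C_K+\frac{\sqrt{2/K}}{W(s)} .$$
Since $K$ is arbitrary, and the same holds at $-1$, we obtain \eqref{CRIT}. A convex well satisfies $W(s)\le(1-|s|)|W'(s)|$, so it is covered.

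For the second statement, choose an even potential, smooth in $(-1,1)$, with $W'<0$ in $(0,1)$ and
$$W(1-v)=\int_0^vt^{m-1}\big(\sin^2(\log t)+t^{2m+4}\big)\,dt\quad\text{for small }v>0 .$$
Then $W''(1-v)=O(v^{m-2})$, so \eqref{W} holds, and $W(1-v)$ is comparable to $v^m$. Let $v_k:=e^{-k\pi}$ and $l_k:=v_k^{m+3}$. For $v\in[v_k,v_k+l_k]$ we have $|\sin\log v|\le v_k^{m+2}$, and so $|W'(1-v)|\le Cv_k^{3m+3}$. Therefore
$$\tau(1-v_k)\ge c\,\sqrt{l_k/v_k^{3m+3}}=c\,v_k^{-m}.$$
So \eqref{CRIT} fails, and Theorem \ref{SHARP} provides the sphere.\hfill$\Box$

\section{Proof of Theorem \ref{REG}}\label{S5}

We choose $\theta_0$ so that $W$ is convex on $[-1,-\theta_0]$ and on $[\theta_0,1]$. By Theorem \ref{SHARP} and Corollary \ref{CORO}, every limit varifold is stationary and $p=0$.

For $\theta_0\le t\le s$, convexity gives $W(t)-W(s)\ge W(s)(s-t)$, so $\tau(s)\le\sqrt{2/W(s)}$. The same bound holds at the other well. By Lemma \ref{BARR} and scaling, every solution of \eqref{EQ} satisfies
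\begin{equation}\label{DECAY}
W(u(x))\le\frac{C\e^2}{\dist(x,Z\cup\partial\Omega)^2}.
\end{equation}

The main step is an improvement of flatness. In the next two lemmas $\e=1$, and $R=+\infty$ is allowed.

\begin{lemma}\label{FLAT}
There are $\kappa,\eta_0\in(0,1/8)$ and $C>0$ with the following property. Let $\Delta u=W'(u)$ in $B_R$, let $0\in Z$, and let $\nu$ be a unit vector. Suppose that
$$r^{-1/2}+(r/R)^{1/2}\le\eta\le\eta_0,\qquad\Theta(0,2r)\le\frac32,\qquad Z\cap B_{2r}\subset\{|x\cdot\nu|\le\eta r\}.$$
Then there is a unit vector $\nu'$ such that $|\nu'-\nu|\le C\eta$ and $Z\cap B_{2\kappa r}\subset\{|x\cdot\nu'|\le\kappa^{3/2}\eta r\}$.
\end{lemma}

\begin{proof}
The constants $\kappa$ and $C$ are fixed at the end and depend only on $n$. We argue by contradiction along a sequence with $\eta\to0$, omitting the index. We rotate so that $\nu$ is vertical, and rescale so that $r=1$. Then $u$ solves \eqref{EQ} with $\e\le\eta^2$, and $\xi\le C\eta^2$ in $B_2$ by Lemma \ref{DISC}. By \eqref{DECAY},
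\begin{equation}\label{EOUT}
e=\xi+\frac{2W(u)}\e\le\frac{C\eta^2}{x_n^2}\qquad\text{in }B_{3/2}\cap\{|x_n|\ge2\eta\}.
\end{equation}
The limit varifold in $B_2$ is stationary and integral. Its support lies in $\{x_n=0\}$ and contains $0$. By the constancy theorem and the bound on $\Theta$, it is this hyperplane with multiplicity one. Thus
\begin{equation}\label{PLANE}
e\to\sigma\Hn\res\{x_n=0\},\qquad\e|\nabla'u|^2\to0\ \text{ in }L^1_{\rm loc}(B_2).
\end{equation}

\emph{The mean height is harmonic.} By \eqref{EOUT}, the integral of $|x_n|e$ over $B_{3/2}\cap\{|x_n|\ge2\eta\}$ is $O(\eta^2|\log\eta|)$. So, along a subsequence,
\begin{equation}\label{HEIGHT}
\frac{x_n}\eta\,e\to\sigma\,w(x')\,\Hn\res\{x_n=0\}\quad\text{in }B_{3/2},\qquad\text{with }|w|\le2 .
\end{equation}
Let $\phi\in C_c^\infty(B'_1)$, and let $\chi$ be as in Step 5 of Section \ref{S2}. We test $\dive S=0$ with the field $\chi(x_n)\,(x_n\nabla'\phi,\,-\phi)$. Since $S$ is symmetric, the terms containing $\chi\,S_{in}\,\partial_i\phi$ cancel. The terms containing $\chi'$ are $O(\eta^2)$ by \eqref{EOUT}. What remains is
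$$\int\chi\,x_n\Big(e\,\Delta'\phi-\e\,D^2\phi\,\nabla'u\cdot\nabla'u\Big)=O(\eta^2).$$
We divide by $\eta$ and use \eqref{EOUT}, \eqref{PLANE} and \eqref{HEIGHT}. This gives $\int w\,\Delta'\phi=0$, so $w$ is harmonic in $B'_1$.

\emph{The interface follows the mean height.} Take any points $z\in Z\cap B_{1/2}$, one for each member of the sequence, with $z\to(y,0)$. We claim that
\begin{equation}\label{FOLLOW}
z_n/\eta\to w(y).
\end{equation}
Let $\rho_1:=\eta^{3/2}$ and $\rho_2:=1/4$. For an affine function $h$, set
$$M_h(\rho):=\frac1{\sigma\omega\rho^{n-1}}\int_{B_\rho(z)}h\,e .$$
Integrating \eqref{MONO}, we obtain
$$M_h(\rho_2)-M_h(\rho_1)=\int_{B_{\rho_2}(z)}h\,k\,dx .$$
Here $k$ does not depend on $h$, and it satisfies
\begin{equation}\label{KERN}
|k|\le C\,e\,|x-z|^{1-n},\qquad k\ge-C\eta^2|x-z|^{1-n}.
\end{equation}

By \eqref{PLANE}, $M_1(\rho_2)\to1$. Since $\e/\rho_1\to0$, the functions $u(z+\rho_1\,\cdot)$ are admissible by \eqref{ALMOST}. Their limit is a stationary integral varifold whose support contains the origin, so $\liminf M_1(\rho_1)\ge1$. Hence $\limsup\int k\le0$. By the lower bound in \eqref{KERN}, it follows that $\int|k|\to0$ and $M_1(\rho_1)\to1$.

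Where $|x_n|\ge2\eta$ we have $|x_n-z_n|\ge|x_n|/2$. So, by \eqref{EOUT} and \eqref{KERN},
$$\int|x_n||k|\le2\eta\int|k|+C\eta^2\int_{B_1\cap\{|x_n|\ge2\eta\}}\frac{dx}{|x_n|\,|x-z|^{n-1}}\le o(\eta)+C\eta^2\log^2\eta=o(\eta).$$
Therefore $M_{x_n}(\rho_2)=M_{x_n}(\rho_1)+o(\eta)=z_n+o(\eta)$. On the other hand, by \eqref{HEIGHT}, $M_{x_n}(\rho_2)/\eta$ tends to the mean of $w$ over $B'_{1/4}(y)$, which is $w(y)$. This proves \eqref{FOLLOW}.

\emph{Conclusion.} Taking $z=0$ gives $w(0)=0$. As $w$ is harmonic and $|w|\le2$, \eqref{FOLLOW} implies that
$$|x_n-\eta\nabla w(0)\cdot x'|\le\big(C_n\kappa^2+o(1)\big)\eta\quad\text{on }Z\cap B_{2\kappa},\qquad|\nabla w(0)|\le C_n .$$
We fix $\kappa$ with $2C_n\kappa^2\le\kappa^{3/2}$ and take $\nu'$ parallel to $(-\eta\nabla w(0),1)$. The conclusion of the lemma then holds far along the sequence, a contradiction.
\end{proof}

\begin{lemma}\label{CONE}
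For every $\gamma\in(0,1)$ there are $\eta,\ell>0$ with the following property. Let $\Delta u=W'(u)$ in $B_R(z)$, with $z\in Z$. Suppose that
$$\ell\le r\le\eta^2R,\qquad\Theta(z,2r)\le\frac54,\qquad Z\cap B_{2r}(z)\subset\{|(x-z)\cdot\nu|\le\eta r\}.$$
Then $Z\cap B_{2r}(z)$ does not meet the truncated cones
$$K^\pm(z):=\big\{x:\ |x-z|\ge\ell,\ \ \pm(x-z)\cdot\nu\ge\gamma|x-z|\big\}.$$
\end{lemma}

\begin{proof}
Take $z=0$, and set $r_i:=\kappa^ir$ and $\eta_i:=\kappa^{i/2}\eta+r_i^{-1/2}$. Then
$$\eta_i\ge r_i^{-1/2}+(r_i/R)^{1/2}\qquad\text{and}\qquad\eta_{i+1}\ge\kappa^{1/2}\eta_i .$$
By Lemma \ref{DISC} and \eqref{ALMOST}, $\Theta(0,2r_i)\le5/4+C\eta^2\le3/2$. So, for $\eta$ small and $\ell$ large, Lemma \ref{FLAT} can be iterated as long as $r_i\ge\ell/2$. It gives unit vectors $\nu_i$ such that
$$Z\cap B_{2r_i}\subset\{|x\cdot\nu_i|\le\eta_ir_i\},\qquad|\nu_i-\nu|\le C\sum_{l<i}\eta_l\le C(\eta+\ell^{-1/2}).$$
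If $x\in Z$, $|x|\ge\ell$ and $2r_{i+1}\le|x|<2r_i$, it follows that $|x\cdot\nu|\le C(\eta+\ell^{-1/2})|x|<\gamma|x|$.
\end{proof}

\noindent\emph{Proof of part {\rm(i)}.}
By \eqref{DECAY}, $Z\neq\varnothing$. Along a sequence $R_j\to+\infty$, the functions $u(R_j\,\cdot)$ converge as in Theorem \ref{STRUCT}. By the choice of $\delta_0$, the limit is a hyperplane $\{x\cdot\nu=0\}$ of multiplicity one. By Theorem \ref{STRUCT}(iv), we may orient $\nu$ so that $u_\infty=\sign(x\cdot\nu)$.

Fix a unit vector $v$ with $v\cdot\nu>0$, and let $0<\gamma<v\cdot\nu$. For each $z\in Z$, Lemma \ref{CONE} applies with $r=R_j$ for all large $j$. The cones $K^\pm(z)$ are connected and contain $z\pm R_j\nu$. Hence
\begin{equation}\label{SIGNS}
\pm u>\theta\ \text{ in }K^\pm(z),\qquad\text{for every }z\in Z .
\end{equation}

For $t>0$, let $d_t:=u-u(\cdot+tv)$. We first show that $d_t\le0$ whenever
\begin{equation}\label{SAME}
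\text{on $\{d_t>0\}$, the values $u(x)$ and $u(x+tv)$ both lie in $[\theta_0,1]$ or both lie in $[-1,-\theta_0]$.}
\end{equation}
Suppose instead that $\sup d_t>0$. A limit $\bar u$ of translates of $u$ attains this supremum and still satisfies \eqref{SAME}. By convexity, the corresponding $\bar d_t$ is subharmonic where it is positive. So it is a positive constant, which is impossible since $\bar u$ is bounded.

Let $t\ge2\ell$. If the segment from $x$ to $x+tv$ does not meet $Z$, then both values lie in the same interval. If it meets $Z$, then \eqref{SIGNS} gives $u(x+tv)>\theta$ or $u(x)<-\theta$, and again both values lie in the same interval when $d_t(x)>0$. So \eqref{SAME} holds, and $d_t\le0$ for all $t\ge2\ell$.

Let $t_*$ be the infimum of the $t>0$ such that $d_{t'}\le0$ for all $t'\ge t$, and suppose that $t_*>0$. Then $\sup_Zd_{t_*}<0$. Otherwise a limit $\bar u$ of translates of $u$ by points of $Z$ would satisfy $\bar u(\cdot+t_*v)\ge\bar u$, with equality at $0$. By the strong maximum principle $\bar u$ would be periodic in the direction $v$, against \eqref{SIGNS}.

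Since $u$ is Lipschitz, for all $t$ slightly smaller than $t_*$ we have $d_t<0$ on $Z$ and $d_t\le\theta-\theta_0$ everywhere. This implies \eqref{SAME}, so $d_t\le0$, which contradicts the definition of $t_*$. Hence $t_*=0$.

Thus $\partial_vu\ge0$ whenever $v\cdot\nu>0$, and by continuity $\partial_vu=0$ whenever $v\cdot\nu=0$. So $u$ is a monotone function of $x\cdot\nu$ with limits $\pm1$. Integrating the equation once, we find $u=g(x\cdot\nu+c)$.

\medskip\noindent\emph{Proof of part {\rm(ii)}.}
Near $x_0$, the set $\Sigma$ is smooth and $N=1$. By Theorem \ref{STRUCT}(iv), we can orient $\nu$ to point into $\{u_\infty=1\}$. Let $u_j(x_j)=t$ and $x_j\to x$, with $x\in\Sigma$ near $x_0$. We claim that
\begin{equation}\label{NORMAL}
\e_j\nabla u_j(x_j)\to\sqrt{2W(t)}\,\nu(x).
\end{equation}

By \eqref{DECAY} there are $z_j\in Z_j$ with $|z_j-x_j|\le C_t\e_j$. Along a subsequence, $u_j(z_j+\e_j\,\cdot)$ converges in $C^2_{\rm loc}$ to an entire solution $\bar u$ with $|\bar u(0)|\le\theta$. For fixed small $\rho$, $\Theta_j(z_j,\rho)$ tends to the area ratio of $\Sigma$ in $B_\rho(x)$. This ratio tends to $1$ as $\rho\to0$. By \eqref{ALMOST}, $\bar u$ satisfies the hypothesis of part (i), so $\bar u(y)=g(y\cdot\bar\nu+c)$.

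Given $\gamma$, Lemma \ref{CONE} applies to the rescaled functions with $\nu=\nu(x)$ and $r=\rho/\e_j$, provided $\rho$ is small and $j$ is large. As in \eqref{SIGNS}, it gives $\pm\bar u\ge\theta$ in $K^\pm(0)$. Since $\gamma$ is arbitrary, $\bar\nu=\nu(x)$. This proves \eqref{NORMAL}.

Now take a small cylinder centered at $x_0$ with axis $\nu(x_0)$, whose top and bottom do not meet $\Sigma$. For large $j$ we have $u_j<t$ on the bottom and $u_j>t$ on the top. By \eqref{NORMAL}, $u_j$ has positive derivative along the axis at every point of $\{u_j=t\}$ in the cylinder. So this set is a single graph, and \eqref{NORMAL} gives convergence in $C^1$.\hfill$\Box$

\section{Proof of Theorem \ref{MULT}}\label{S6}

Let $t\in[-\pi/2,\pi/2]$ be the latitude, and let $J:=\cos^{n-1}t$. We look for an even solution $u(t)$ of
\begin{equation}\label{ODE}
\e^2(Ju')'=J\,W'(u),\qquad u(0)=s,\qquad u'(0)=0 .
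\end{equation}
We set
$$v:=1-s,\qquad E:=W(s),\qquad d:=\e\,v^{1-m/2},$$
and we write $a\approx b$ if $a/b$ is bounded above and below by positive constants. Thus $E\approx v^m$. We let $s$ vary in the interval near $1$ on which
\begin{equation}\label{RANGE}
K^{-1}\le\frac E{\e d}\le K,
\end{equation}
with $K$ large, to be fixed. In this range $v\to0$ and $d\to0$ as $\e\to0$. The function $Q:=W(u)/\e-\e(u')^2/2$ satisfies
\begin{equation}\label{QSPH}
Q(0)=E/\e,\qquad Q'=-(n-1)\,\e\,(u')^2\tan t .
\end{equation}

\medskip\noindent\emph{Step 1: existence.}
In this step, $c$ and $C$ do not depend on $K$. By \eqref{QSPH}, $\e^2(u')^2\ge2(W(u)-E)$. While $u$ decreases from $s$ to $0$, integrating $\big(J^2\e^2(u')^2/2\big)'=J^2(W(u))'$ gives $J^2\e^2(u')^2\le2(W(u)-E)$. Since $m>2$, the integrals of $(W-E)^{-1/2}$ over $(1-2v,s)$ and over $(-s,s)$ are both $\approx v^{1-m/2}$. So $u$ decreases from $s$ to $-s$ within time $Cd$, and it needs time at least $cd$ to reach $1-2v$.

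Fix $\Lambda>0$, and consider times $t\le\Lambda d$ up to which $u$ is decreasing and $u\ge-1$. Let $F:=\int_0^t\e(u')^2$. By \eqref{QSPH}, $Q\ge E/\e-C\Lambda dF$ on $[0,t]$. Hence $F\le\sigma+C\sqrt{\e\Lambda dF}$, and so $F\le2\sigma$ for small $\e$. Moreover, the crossing of $[-1/2,1/2]$ contributes at least $c$ to $F$ and happens after time $cd$. Therefore
\begin{equation}\label{FRIC}
Q\ge\frac E\e-C\Lambda d\ \text{ at such times},\qquad Q\le\frac E\e-cd\ \text{ once $u$ has reached }-s .
\end{equation}

Suppose that $E=\e d/K$, with $K$ large. After $u$ reaches $-s$, we have $\e^2(u')^2\ge c\,\e d\ge cE$. So $u$ reaches $-1$, with $u'<0$, within a further time $C\e v/\sqrt E\le Cd$.

Suppose instead that $E=K\e d$, with $K\ge2C\Lambda$. Then $W(u)\ge\e Q\ge E/2$ at the times considered in \eqref{FRIC}. When $u=-s$ we have $\e^2(u')^2\le E$, and afterwards $W'(u)\ge cv^{m-1}$. By \eqref{ODE}, $u'$ vanishes within a further time $C\e\sqrt E/v^{m-1}\le Cd$, provided $\Lambda$ was fixed large. We now fix $K$.

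Thus, for one endpoint of the range \eqref{RANGE}, $u$ reaches $-1$ before $u'$ vanishes, at a time less than $\pi/2$. For the other endpoint, $u'$ vanishes first. Both conditions are open in $s$, since at a first zero of $u'$ we have $u<-s$ and so $u''>0$. Hence for some $s$ in \eqref{RANGE} we have $u'<0$ and $u>-1$ on all of $(0,\pi/2)$. The even extension of this function is a bounded solution away from the poles. These are removable singularities, so we obtain a solution $u_\e$ on $S^n$.

\medskip\noindent\emph{Step 2: the energy.}
At the pole $u'=0$, so $Q\ge0$ there. By \eqref{QSPH} and \eqref{RANGE}, $0\le Q\le Kd$ everywhere. On each hemisphere, $u$ passes monotonically from $s$ to below $-s$ within distance $Cd$ of the equator. The energy density is $\e(u')^2+Q$, and $\e|u'|=\sqrt{2W(u)-2\e Q}$. So the energy measure converges to $2\sigma\Hn$ on the equator.

\medskip\noindent\emph{Step 3: the index.}
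We expand in spherical harmonics on $S^{n-1}$, with eigenvalues $\lambda$. The second variation splits into the forms
$$\mathcal I_\lambda(\phi):=\int\Big((\phi')^2+\frac{W''(u)}{\e^2}\,\phi^2+\frac\lambda{\cos^2t}\,\phi^2\Big)J\,dt .$$
By density, we may assume that $\phi$ vanishes near the poles.

With $\theta_0$ as in Section \ref{S5}, we have $W''(u)\ge0$ outside the set $\{|u|\le\theta_0\}$. This set consists of two intervals of length $O(\e)$. We cut them into a bounded number of intervals of length at most $c\e$. By Poincar\'e's inequality, $\mathcal I_\lambda(\phi)\ge0$ if $\phi$ has zero mean on each of these. So each $\mathcal I_\lambda$ has bounded index.

It remains to show that $\mathcal I_\lambda\ge0$ for $\lambda\ge\lambda_0$, with $\lambda_0$ independent of $\e$. By symmetry, it suffices to do so with the integral restricted to $[0,\pi/2]$ and no condition at $t=0$.

Differentiating \eqref{ODE}, we see that the function $z:=-u'$, which is positive on $(0,\pi/2)$, solves
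\begin{equation}\label{JAC}
(Jz')'=J\,Vz,\qquad V:=\frac{W''(u)}{\e^2}+\frac{n-1}{\cos^2t}.
\end{equation}
It satisfies $z(0)=0$ and $z'(0)=:b\approx v^{m-1}/\e^2$. Let $y$ solve \eqref{JAC} with $y(0)=1$ and $y'(0)=0$. Then $J(yz'-y'z)=b$.

Define $t_1$ by $u(t_1)=\theta_0$. Then $V\ge0$ on $[0,t_1]$ and $z(t_1)\approx1/\e$. By Step 1 there is $t_0\approx d$ such that $1-u\approx v$ on $[0,t_0]$. There $V\approx v^{m-2}/\e^2=d^{-2}$. Consequently
$$y(t_0)\ge1,\qquad y'(t_0)\ge c/d,\qquad z(t_0)\le Cbd,\qquad z'(t_0)\le Cb .$$
So, for small $c>0$, the solution $y-cz/(bd)$ of \eqref{JAC} has nonnegative value and derivative at $t_0$. As $V\ge0$, it stays nonnegative up to $t_1$. Hence, at $t_1$,
$$J\Big(\frac{z'}z-\frac{y'}y\Big)=\frac b{yz}\le\frac{Cb^2d}{z^2}\le Cb^2d\,\e^2\approx\frac Ed\approx\e .$$
In the last two steps we used $v^{m-2}=\e^2/d^2$ and \eqref{RANGE}.

For any positive solution $f$ of \eqref{JAC}, we have $J\big((\phi')^2+V\phi^2\big)\ge(J\phi^2f'/f)'$. We integrate this with $f=y$ on $[0,t_1]$ and with $f=z$ on $[t_1,\pi/2)$. This gives
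$$\mathcal I_{n-1}(\phi)\ge-C\e\,\phi(t_1)^2 .$$
Since $W''$ is bounded,
$$\e\,\phi(t_1)^2\le C\int_{t_1}^{t_1+\e}\phi^2+\e^2(\phi')^2\,dt\le C\int\phi^2J\,dt+C\e^2\,\mathcal I_{n-1}(\phi).$$
The last two estimates give $\mathcal I_{n-1}(\phi)\ge-C\int\phi^2J\,dt$. Therefore $\mathcal I_\lambda\ge0$ for $\lambda\ge n-1+C$. Only boundedly many spherical harmonics remain, so the Morse index of $u_\e$ is bounded.\hfill$\Box$

\end{document}
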